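\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\En}{{\cal E}}
\newcommand{\Rem}{{\cal R}}

\begin{document}

\title{On the local uniqueness theorem\\ of polarization tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In polarization tomography, a matrix field $f$ on a Riemannian manifold
is to be found from the change of polarization along geodesics. Novikov
and Sharafutdinov proved uniqueness and stability for $C^1$-small
fields, up to a natural obstruction in dimension three. We give a short
proof of their theorem, by applying the two-dimensional Pestov identity
to single matrix entries on the frame bundle. The proof needs no
assumption on the derivatives of $f$, so the theorem holds for
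$C^0$-small fields.
\end{abstract}

\section{Introduction}

Light in a weakly anisotropic medium follows the geodesics of the
isotropic background, and the anisotropy shows only in the polarization.
Along a ray $\gamma$, the polarization vector $\eta\perp\dot\gamma$ obeys
the law $D\eta/dt=\pi_{\dot\gamma}f\eta$. In this law the complex tensor
field $f$ of rank two describes the anisotropy, and $\pi_{\dot\gamma}$
projects orthogonally onto $\dot\gamma^\perp$; see \cite[\S5.1]{Sh}. For
a unit speed geodesic $\gamma:[0,l]\to M$ joining boundary points of a
Riemannian manifold $(M,g)$ of dimension $n\ge3$, let
$$
\frac{DU}{dt}=(\pi_{\dot\gamma}f\pi_{\dot\gamma})U,\qquad U(0)=E,
\qquad \Phi[f](\gamma)=U(l),
\eqno{(1.1)}
$$
where $E$ is the identity. The inverse problem asks for $f$ when
$\Phi[f]$ is known.

The main theorem of Novikov and Sharafutdinov \cite[Theorem 5.1]{NS} is
the estimate
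$$
\|f_2-f_1\|_{L^2}\le{\rm const}\,\|\Phi[f_1]^{-1}\Phi[f_2]-E\|_{H^1}
\eqno{(1.2)}
$$
for $C^1$-small fields on a convex non-trapping manifold of small
curvature. If $n=3$, the skew-symmetric part of $f_2-f_1$ must be a
closed 2-form. The exact statement is Corollary 5.2 below.

The proof in \cite{NS} extends the treatment of the linearized problem in
\cite[Chapter 5]{Sh}. It passes to a linear problem with matrix weights
and applies the Pestov identity to a tensor as a whole. The vertical
derivative of $\pi_\xi f\pi_\xi$ then produces terms of the wrong sign.
They are overcome by further divergence identities and by checking the
positivity of a quadratic form. Finally, the derivatives of the weights
are shown to be small by means of a coupled transport system with
singular boundary values.

Later results have different hypotheses. Novikov \cite{N} reconstructs
small symmetric fields on Euclidean ${\mathbb R}^3$ by iteration. Holman
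\cite{Ho} proves generic local uniqueness and stability by microlocal
methods. Paternain, Salo, Uhlmann and Zhou \cite{PSUZ} use the scattering
calculus to obtain uniqueness results on manifolds with a strictly convex
function. We know of no other proof of the theorem as stated in
\cite{NS}.

Our proof rests on two observations. First, in an orthonormal frame
$(e_0,\dots,e_{n-1})$ with $e_0=\dot\gamma$, the matrix entry
$\langle fe_b,e_a\rangle$, $a,b\ge1$, does not change when the frame is
rotated in a plane $(e_0,e_c)$ with $c\ne a,b$. If the Pestov identity is
written for this one entry and this one rotation, the terms of the wrong
sign do not appear. A suitable $c$ exists for every entry if $n\ge4$, and
for diagonal entries if $n=3$. Second, we compare two solutions through
the quotient $W_1W_2^{-1}$, where $W_1,W_2$ are normalized at the exit
point of the ray. Its equation has no weights, and its boundary value is
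exactly $\Phi[f_1]^{-1}\Phi[f_2]$. The nonlinearity becomes a term of
order zero and is absorbed in the same way as the curvature.

Thus the additional divergence identities, the quadratic form and the
estimates of the weights are all dispensed with, and so is the hypothesis
on $\nabla f$. For $n=3$ we also avoid the term with $f|_{\partial M}$
that is present in the linear estimate \cite[(4.15)]{NS}.

Several ingredients are borrowed. In Euclidean space, the first
observation is the basis of the slice-by-slice inversion in
\cite[\S5.1]{Sh} and \cite{N}. A curved manifold in general has no such
slices, but the energy identity of a slice survives on the frame bundle.
Pestov identities on frame bundles are due to Egidi \cite{E} and to
Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{CLMS}. Ours is a single
summand of the identity of \cite{CLMS}, and has the form of Mukhometov's
identity on a surface, see \cite{PSU}. The use of $W_1W_2^{-1}$ is the
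pseudo-linearization of \cite{PSU12}, which was applied to stability
estimates in \cite{MNP}. The Poincar\'e inequality and the treatment of
rays tangent to the boundary follow \cite[Chapter 4]{Sh}. Apart from the
standard geometric facts listed in Section 2, everything we use is proved
below.

Section 2 moves the problem to the frame bundle. Section 3 contains the
linear estimate, and Section 4 supplies the one additional step needed
for $n=3$. The main result, Theorem 5.1, is derived in Section 5.

\section{Posing the problem on the frame bundle}

A compact Riemannian manifold $(M,g)$ is a {\it convex non-trapping
manifold} (CNTM) if its boundary is strictly convex and all its maximal
geodesics have finite length. Throughout, $C$ denotes constants depending
only on $n=\dim M$, and $D$ denotes constants depending only on $(M,g)$.
Let $\nu$ be the outward unit normal. Fix a smooth function $\rho$ that is
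positive inside $M$ and equals the distance to $\partial M$ near
$\partial M$. Let $\Omega M$ be the unit sphere bundle, and let
$\partial_\pm\Omega M$ be the part of its boundary where
$\pm\langle\xi,\nu\rangle\ge0$.

We use the following standard consequences of strict convexity
\cite[\S4.1]{Sh}, \cite[Chapter 3]{PSU}. The time $\tau(x,\xi)\ge0$ at
which the geodesic issued from $(x,\xi)$ leaves $M$ is continuous on
$\Omega M$, and smooth away from the vectors tangent to $\partial M$. The
length $l$ of the maximal geodesic through $(x,\xi)$ is a smooth function
on each of the compact manifolds $\partial_\pm\Omega M$, and
$$
l\le D|\langle\xi,\nu\rangle|\quad\mbox{on }\partial_\pm\Omega M.
\eqno{(2.1)}
$$

For a continuous function $\kappa\ge0$ on $\Omega M$, put
$$
m(\kappa)=\sup_\gamma\int_0^l t\,\kappa(\gamma(t),\dot\gamma(t))\,dt,
$$
the supremum being taken over maximal unit speed geodesics
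$\gamma:[0,l]\to M$. Let $K(x,\xi)$ be the largest absolute value of the
sectional curvature of a plane containing $\xi$. The curvature
characteristic used in \cite{NS} is $k(M,g)=m(K)$.

Let $\F$ be the bundle of all orthonormal frames
$e=(x;e_0,\dots,e_{n-1})$. Functions on $M$ and on $\Omega M$ are lifted
to $\F$ by setting $\xi=e_0$. The preimages of $\partial_\pm\Omega M$ are
denoted by $\partial_\pm\F$. Their intersection $\G$ has measure zero in
$\partial\F$. We use the index ranges
$$
0\le i,j\le n-1,\qquad 1\le a,b,c,p,q\le n-1,
$$
with no summation convention. The measure on $\F$ is the Riemannian volume
times the Haar probability measure of the fibers, and $\|\cdot\|$ is the
norm of $L^2(\F)$. Tensors and matrices carry the Hilbert--Schmidt norm.
For complex functions we write
$\varphi\cdot\psi={\rm Re}\,(\varphi\bar\psi)$ and
$(\varphi,\psi)=\int_\F\varphi\cdot\psi$.

Let $H_i$ be the vector field on $\F$ that generates parallel transport
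along the geodesic with initial velocity $e_i$. Let $V_{ij}=-V_{ji}$
generate the rotation $\dot e_i=e_j$, $\dot e_j=-e_i$ of the frame, with
$V_{ii}=0$. We abbreviate $H=H_0$ and $V_c=V_{0c}$. All these fields
preserve the measure, and the structure equations of the Levi-Civita
connection give (see, e.g., \cite[\S2]{CLMS})
$$
[V_c,H]=H_c,\qquad [V_c,H_c]=-H,\qquad [V_a,V_b]=V_{ab},
\eqno{(2.2)}
$$
$$
[H,H_c]=\sum_qR_{0c0q}V_q+\sum_{p<q}R_{0cpq}V_{pq}.
\eqno{(2.3)}
$$
The components of the curvature tensor are taken in the frame $e$, with
the sign for which $R_{0c0c}$ is a sectional curvature.

A complex tensor field $h$ of rank two on $M$ defines the functions
$h_{ij}(e)=\langle h(x)e_j,e_i\rangle$ and the $(n-1)\times(n-1)$ matrix
$Ph=(h_{ab})$. By the definition of $V_c$,
$$
V_ch_{ab}=-\delta_{ca}h_{0b}-\delta_{cb}h_{a0}.
\eqno{(2.4)}
$$
Permutations of the frame preserve the measure, so
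$$
\|h\|^2_{L^2(M)}=\|h\|^2=n\|h_{11}\|^2+n(n-1)\|h_{12}\|^2.
\eqno{(2.5)}
$$
As in \cite{NS}, $h$ is called {\it closed} if its skew-symmetric part is
a closed 2-form.

The solution of (1.1) fixes $\dot\gamma$ and preserves
$\dot\gamma^\perp$. We identify it with its matrix on $e_0^\perp$ in the
basis $(e_a)$. Then (1.1) reads
$$
HU=(Pf)U,\qquad U|_{\partial_-\F}=E,\qquad \Phi[f]=U|_{\partial_+\F}.
\eqno{(2.6)}
$$
The $H^1$-norm of a tensor on $\partial_+\Omega M$ is equivalent to the
$H^1$-norm of its matrix on $\partial_+\F$, so either may be used in
(1.2).

\section{Linear problem}

A continuous $(n-1)\times(n-1)$ matrix function $u$ on $\F$ will be called
{\it admissible} if
\begin{itemize}
\item[(i)] $u(e)$ is the matrix, in the basis $(e_a)$, of an operator on
$e_0^\perp$ that depends only on $(x,e_0)$;
\item[(ii)] $u$ is smooth on $\F\setminus\G$, and $Yu$ is bounded for
every smooth vector field $Y$ on $\F$ such that $Y\rho=0$;
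\item[(iii)] $u$ vanishes on $\partial_+\F$, and its restriction to
$\partial_-\F$ is smooth.
\end{itemize}
In particular, $V_cu$ is bounded and $u|_{\partial\F}$ is Lipschitz. For
any matrix function $w$ we put $|w|_v^2=|w|^2+\sum_c|V_cw|^2$, and for
admissible $u$ we put
$$
\En=\|Hu\|^2+\sum_c\|HV_cu\|^2,\qquad N=\|u|_{\partial\F}\|_{H^1}.
$$

\begin{Theorem}
For every $n\ge3$ there is $\delta_1(n)>0$ with the following property.
Let $(M,g)$ be an $n$-dimensional CNTM with $k(M,g)\le\delta_1$, and let
$h$ be a smooth tensor field of rank two, closed if $n=3$. If an
admissible $u$ satisfies
$$
Hu=Ph+r
\eqno{(3.1)}
$$
with $|r|_v$ bounded, then
$$
\|h\|^2+\En\le C\int_\F|r|_v^2+DN^2.
\eqno{(3.2)}
$$
\end{Theorem}

We need two lemmas, which are proved at the end of the section.

\begin{Lemma}
If $u$ is admissible and $\kappa(x,\xi)=\kappa(x,-\xi)\ge0$ is continuous,
then $\int_\F\kappa|u|_v^2\le m(\kappa)\,\En$.
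\end{Lemma}

\begin{Lemma}
Let $u$ be as in Theorem 3.1, and let $\varphi$ be one of the functions
$u_{ab}$ or $u_{ab}-u_{ba}$. Then, for each $c$ separately,
$$
\|HV_c\varphi\|^2+\|H\varphi\|^2\le
\|V_cH\varphi\|^2+C\int_\F K|u|_v^2+DN^2.
\eqno{(3.3)}
$$
\end{Lemma}

{\bf Proof of Theorem 3.1.}
Put $\Rem=\int_\F(|r|_v^2+K|u|_v^2)<\infty$. We apply (3.3) to
$\varphi=u_{ab}$ twice. Summing over all $a,b,c$ and using (3.1) and
(2.4), we get
$$
\En\le C\|h\|^2+C\Rem+DN^2<\infty.
\eqno{(3.4)}
$$
If instead we choose $c\ne a,b$, then $V_cHu_{ab}=V_cr_{ab}$ by (2.4), and
therefore
$$
\|h_{ab}\|^2\le2\|Hu_{ab}\|^2+2\|r_{ab}\|^2\le C\Rem+DN^2.
\eqno{(3.5)}
$$
For $n\ge4$ this applies to $h_{11}$ and $h_{12}$, with $c=3$. Hence, by
(2.5),
$$
\|h\|^2\le C\Rem+DN^2.
\eqno{(3.6)}
$$
For $n=3$, inequality (3.6) is proved in Section 4. Now (3.4), (3.6) and
Lemma 3.2 give
$$
\|h\|^2+\En\le C\int_\F|r|_v^2+Ck(M,g)\,\En+DN^2,
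$$
and it suffices to take $\delta_1=1/(2C)$. The theorem is proved.

\bigskip

{\bf Proof of Lemma 3.2.}
Let $w$ be $u$ or $V_cu$. Since $V_c$ is tangent to $\partial\F$, the
function $w$ vanishes on $\partial_+\F\setminus\G$. On a maximal orbit of
$H$, parametrized by $t\in[0,l]$ with $l>0$, we thus have
$|w(t)|^2\le(l-t)\int_0^l|Hw|^2$. Reversing the geodesic shows that
$\int_0^l(l-t)\kappa\,dt\le m(\kappa)$. Hence
$$
\int_0^l\kappa|w|^2\,dt\le m(\kappa)\int_0^l|Hw|^2\,dt.
$$
As $H$ preserves the measure, integration over the orbits (Santal\'o's
formula) proves the lemma.

\bigskip

{\bf Proof of Lemma 3.3.}
On $\F\setminus\G$ we have the Pestov identity
$$
\begin{aligned}
|HV_c\varphi|^2+|H\varphi|^2-|V_cH\varphi|^2
={}&[H,H_c]\varphi\cdot V_c\varphi+H_c(H\varphi\cdot V_c\varphi)\\
&-H(H_c\varphi\cdot V_c\varphi)-V_c(H\varphi\cdot H_c\varphi).
\end{aligned}
\eqno{(3.7)}
$$
Indeed, by the product rule the right-hand side equals
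$$
-H\varphi\cdot[V_c,H_c]\varphi-H_c\varphi\cdot(V_cH\varphi+HV_c\varphi),
$$
and it remains to substitute $[V_c,H_c]=-H$ and $H_c=V_cH-HV_c$.

Integrate (3.7) over $\{\rho\ge\sigma\}$ for a small $\sigma>0$. The last
three terms give
$$
\int_{\rho=\sigma}T\varphi\cdot V_c\varphi,\qquad\mbox{where}\quad
T=(H\rho)H_c-(H_c\rho)H.
$$
Since $T\rho=V_c\rho=0$, the integrand is bounded by (ii). As
$\sigma\to0$, the integral therefore tends to the same integral over
$\partial\F$. The latter is at most $DN^2$, because $T$ and $V_c$ are
tangent to $\partial\F$. Thus (3.3) follows by monotone convergence once
we show that, on each interior fiber $\F_x$,
$$
\int_{\F_x}[H,H_c]\varphi\cdot V_c\varphi\le C\int_{\F_x}K|u|_v^2.
\eqno{(3.8)}
$$

Put $J_q=R_{0c0q}$. The symmetric matrix $(R_{0p0q})$ has operator norm
$K$, so $|J_q|\le K$. This settles the contribution of the first sum in
(2.3). The second sum contributes the terms
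$R_{0cpq}V_c\varphi\cdot\psi$ with $\psi=V_{pq}\varphi$. By (i), $V_{pq}u$
is the commutator of $u$ with a constant matrix, and so
$$
|V_{pq}\varphi|+|V_aV_{pq}\varphi|\le C|u|_v.
\eqno{(3.9)}
$$
This would finish the proof if $K$ bounded the whole curvature tensor. As
$K$ involves only the planes through $e_0$, we integrate by parts once.
Differentiation gives $V_pJ_q=R_{0qpc}+R_{0cpq}$. With the first Bianchi
identity, this yields the classical relations
$$
V_pJ_q-V_qJ_p=3R_{0cpq},\qquad V_qJ_c=-2V_cJ_q.
$$
In the notation
$\{J,\varphi\}_{ab}=V_aJ\,V_b\varphi-V_bJ\,V_a\varphi$, they imply
$$
3R_{0cpq}V_c\varphi=
\{J_q,\varphi\}_{pc}+\{J_p,\varphi\}_{cq}+\tfrac12\{J_c,\varphi\}_{pq}.
$$
For each of the three brackets, integration by parts and (2.2) give
$$
\int_{\F_x}\{J,\varphi\}_{ab}\cdot\psi=
\int_{\F_x}J\,\big(V_a\varphi\cdot V_b\psi-V_b\varphi\cdot V_a\psi
-V_{ab}\varphi\cdot\psi\big).
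$$
By (3.9), the last integrand is at most $CK|u|_v^2$ in absolute value.
This proves (3.8) and the lemma.

\section{Three-dimensional case}

Let $n=3$ and let $h$ be closed. Some such restriction is necessary, see
\cite[\S4]{NS}. We have to prove (3.6).

Estimate (3.5) still applies to $h_{11}$, with $c=2$. For
$e_\pm=(e_1\pm e_2)/\sqrt2$ we have
$h_{12}+h_{21}=\langle he_+,e_+\rangle-\langle he_-,e_-\rangle$, whence
$\|h_{12}+h_{21}\|\le2\|h_{11}\|$ by the invariance of the measure. In view
of (2.5), only the skew-symmetric part remains. Put
$$
\omega_0=h_{12}-h_{21},\qquad \omega_1=h_{20}-h_{02},\qquad
\omega_2=h_{01}-h_{10}.
$$
These functions have equal norms, and it suffices to show that
$$
\|\omega_0\|^2\le C\Rem+DN^2.
\eqno{(4.1)}
$$
We have $V_c\omega_0=\omega_c$ by (2.4), and the closedness of $h$ means
that $\sum_iH_i\omega_i=0$. We can therefore follow the usual energy
argument for the ray transform of a solenoidal vector field, cf.\
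\cite[Chapter 4]{Sh}.

Let $\varphi=u_{12}-u_{21}$ and $s=r_{12}-r_{21}$, so that
$H\varphi=\omega_0+s$ and $V_cH\varphi=\omega_c+V_cs$. The function
$H_c\varphi=V_cH\varphi-HV_c\varphi$ belongs to $L^2$ by (3.4).
Substituting $HV_c\varphi=V_cH\varphi-H_c\varphi$ in (3.3), we obtain
$$
\|H_c\varphi\|^2\le2(H_c\varphi,\omega_c+V_cs)+C\Rem+DN^2.
$$
Since $2(H_c\varphi,V_cs)\le\|H_c\varphi\|^2+\|V_cs\|^2$, it follows that
$$
0\le2(H_c\varphi,\omega_c)+C\Rem+DN^2\qquad(c=1,2).
$$
Also $\|\omega_0\|^2\le2(H\varphi,\omega_0)+\|s\|^2$, because
$s=H\varphi-\omega_0$. The sum of these three inequalities is
$$
\|\omega_0\|^2\le2\sum_i(H_i\varphi,\omega_i)+C\Rem+DN^2.
\eqno{(4.2)}
$$

Extend $\varphi|_{\partial\F}$ to a collar of $\partial\F$ independently
of the normal variable, and multiply by a fixed cutoff function. This
gives a Lipschitz function $\tilde\varphi$ with
$\|\tilde\varphi\|_{H^1(\F)}\le DN$. The difference
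$\varphi-\tilde\varphi$ is continuous and vanishes on $\partial\F$.
Integrating by parts over $\{\rho\ge\sigma\}$, using
$\sum_iH_i\omega_i=0$ and letting $\sigma\to0$, we find
$$
\sum_i(H_i\varphi,\omega_i)=\sum_i(H_i\tilde\varphi,\omega_i)
\le DN\|\omega_0\|\le\tfrac14\|\omega_0\|^2+D^2N^2.
$$
With (4.2), this proves (4.1) and completes the proof of Theorem 3.1.

\section{Nonlinear problem}

\begin{Theorem}
For every $n\ge3$ there is $\delta_0(n)>0$ with the following property.
Let $f_1,f_2$ be smooth complex tensor fields of rank two on an
$n$-dimensional CNTM $(M,g)$, and assume that
$$
m\big(K+|f_1|^2+|f_2|^2\big)\le\delta_0.
\eqno{(5.1)}
$$
If $n=3$, assume also that $f_2-f_1$ is closed. Then the data
$\Phi_1=\Phi[f_1]$ and $\Phi_2=\Phi[f_2]$ satisfy
$$
\|f_2-f_1\|_{L^2}\le D\|\Phi_1^{-1}\Phi_2-E\|_{H^1},
\eqno{(5.2)}
$$
where $D$ depends only on $(M,g)$.
\end{Theorem}

This contains Theorem 5.1 of \cite{NS}, which is the following statement.

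\begin{Corollary}
For every $n\ge3$ there is $\delta(n)>0$, and for every $n$-dimensional
CNTM with $k(M,g)<\delta$ there is $\varepsilon(M,g)>0$, such that the
following holds. Suppose that each of the smooth fields $f=f_1,f_2$
satisfies
$$
|f|<\varepsilon\ \mbox{ on }\partial M,\qquad
\int_\gamma|f|\,dt<\varepsilon,\qquad
\int_\gamma|\nabla f|\,dt<\varepsilon
\eqno{(5.3)}
$$
for all maximal unit speed geodesics $\gamma$, and that $f_2-f_1$ is
closed if $n=3$. Then (5.2) holds. In particular, $\Phi_1=\Phi_2$ implies
$f_1=f_2$.
\end{Corollary}

Indeed, the first and third conditions in (5.3) give $|f|<2\varepsilon$ on
$M$. If $L$ is the largest length of a geodesic, the left-hand side of
(5.1) is thus at most $k(M,g)+4\varepsilon^2L^2$. So we may take
$\delta=\delta_0/2$ and $\varepsilon^2=\delta_0/(8L^2)$.

\bigskip

{\bf Proof of Theorem 5.1.}
Define invertible matrix functions $W_1,W_2$ on $\F$ by
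$$
HW_\mu=(Pf_\mu)W_\mu,\qquad W_\mu|_{\partial_+\F}=E\qquad(\mu=1,2),
\eqno{(5.4)}
$$
and put $u=W_1W_2^{-1}-E$. We postpone the proof of the next lemma.

\begin{Lemma}
The function $u$ is admissible, and
$N\le D\|\Phi_1^{-1}\Phi_2-E\|_{H^1}$.
\end{Lemma}

By (5.4), $Hu=(Pf_1)(u+E)-(u+E)(Pf_2)$. This is equation (3.1) with
$$
h=f_1-f_2,\qquad r=(Pf_1)u-u(Pf_2).
$$
Formula (2.4) gives $|r|_v^2\le C(|f_1|^2+|f_2|^2)|u|_v^2$. Hence $|r|_v$
is bounded, and $\int_\F|r|_v^2\le C\delta_0\En$ by Lemma 3.2. If
$\delta_0\le\delta_1$, then Theorem 3.1 shows that $\En$ is finite and
$$
\|h\|^2+\En\le C\delta_0\En+DN^2.
$$
If moreover $C\delta_0\le1$, we obtain $\|h\|^2\le DN^2$. By Lemma 5.3,
this proves the theorem.

\bigskip

{\bf Proof of Lemma 5.3.}
A constant orthogonal change of the basis $(e_a)$ along a geodesic
conjugates $Pf_\mu$, and hence $W_\mu$, by the corresponding matrix. This
gives (i).

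Let $\alpha:\partial_-\F\to\partial_+\F$ send the initial point of an
orbit of $H$ to its final point. Since $l$ is smooth on both
$\partial_\pm\Omega M$, this is a diffeomorphism of compact manifolds with
boundary, and it depends only on $(M,g)$. If $U_\mu$ solves (2.6) with
$f=f_\mu$, then $W_\mu=U_\mu\Phi_\mu^{-1}$ on each orbit, with $\Phi_\mu$
taken at the final point. Therefore
$$
u|_{\partial_+\F}=0,\qquad
u|_{\partial_-\F}=(\Phi_1^{-1}\Phi_2-E)\circ\alpha.
$$
This gives (iii) and the bound for $N$.

To prove (ii), extend $g,\rho,f_1,f_2$ smoothly to a closed manifold
containing $M$, and let $\phi_t$ be the flow of $H$. Solutions of ordinary
differential equations depend smoothly on parameters and on the initial
time, so $u(e)=w(e,\tau(e))$ with a smooth function $w(e,t)$. Thus $u$ is
continuous on $\F$ and smooth on $\F\setminus\G$, and it remains to bound
$Y\tau$ when $Y\rho=0$. Applying $Y$ to the identity
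$\rho(\phi_{\tau(e)}e)=0$ on $\F\setminus\G$, we get
$$
\langle\xi_+,\nu\rangle\,Y\tau=Y(\rho\circ\phi_t)\big|_{t=\tau},
$$
where $\xi_+$ is the velocity of the geodesic at its exit point. The
function $Y(\rho\circ\phi_t)$ is smooth in $(e,t)$ and vanishes at $t=0$,
so the right-hand side is $O(\tau)$ uniformly. By (2.1),
$\tau\le l\le D\langle\xi_+,\nu\rangle$. Hence $Y\tau$ is bounded, and the
lemma is proved.

\end{document}
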